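\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathbb M}
\newcommand{\B}{\mathcal B}
\newcommand{\bS}{\boldsymbol S}
\newcommand{\z}{\zeta}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Pf}{{\bf Proof. }}
\newcommand{\bl}{$\blacksquare$\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Nehari inequalities for matrix functions in $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baratchart, Nazarov, and Peller showed that for $2\le p<\infty$ the distance from a matrix function $\Phi$ to $H^p$ can exceed the norm of the Hankel operator $H_\Phi$. They called such functions weird. We answer a question of theirs by proving that weird functions form a dense open subset of $L^p$. Nevertheless, the distance never exceeds $2^{1/p}\|H_\Phi\|$, whatever the size of $\Phi$. More generally, for the Hankel operator acting on $n\times k$ matrix functions, the $p$th power of the best constant lies between $1+c(1/k-1/n)$ and $1+(1/k-1/n)$, where $c>0$ is absolute. We find its exact limit as $p\to\infty$. We also obtain dimension-free estimates and the density theorem for $1\le p<2$.
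\end{abstract}

\section{\bf Introduction}

By Nehari's theorem, the distance from a bounded function on the unit circle $\T$ to $H^\infty$ is the norm of the corresponding Hankel operator from $H^2$ to $H^2_-=L^2\ominus H^2$. The same holds for matrix functions; see \cite{P}. For scalar functions there is an exact counterpart in $L^p$, see \cite{BS}. If $2\le p<\infty$ and $1/p+1/q=1/2$, then the distance from $\varphi\in L^p$ to $H^p$ is the norm of the operator $f\mapsto\mathbb P_-\varphi f$ from $H^q$ to $H^2_-$, where $\mathbb P_-$ is the orthogonal projection onto $H^2_-$.

Baratchart, Nazarov, and Peller \cite{BNP} discovered that this counterpart fails for matrix functions. Let $\M_{m,n}$ be the space of $m\times n$ matrices with the operator norm. We take $m\ge n$, which is no restriction (see \S\,2.2). For $\Phi\in L^p(\M_{m,n})$ put
$$
d_p(\Phi)=\inf\big\{\|\Phi-Q\|_{L^p(\M_{m,n})}:~Q\in H^p(\M_{m,n})\big\}.
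$$
For $1\le k\le n$ consider the Hankel operator
$$
H_\Phi^{\{k\}}:H^q(\bS_2^{n,k})\to H^2_-(\bS_2^{m,k}),\qquad H_\Phi^{\{k\}}f=\mathbb P_-\Phi f,
$$
where $\bS_2^{n,k}$ is the space of $n\times k$ matrices with the Hilbert--Schmidt norm. For $k=1$ this is the usual Hankel operator $H_\Phi$ on vector functions. It is proved in \cite{BNP} that
$$
\|H_\Phi\|\le\big\|H_\Phi^{\{2\}}\big\|\le\dots\le\big\|H_\Phi^{\{n\}}\big\|=d_p(\Phi).
$$
The least $k$ for which $\|H_\Phi^{\{k\}}\|=d_p(\Phi)$ is the {\it order} of $\Phi$. A function $\Phi\notin H^p$ is {\it respectable} if its order is 1, and {\it weird} otherwise. The central example of \cite{BNP} is a weird $2\times2$ matrix function.

This raises two problems. The first is how common weird functions are. At the end of \S\,5 of \cite{BNP} it is asked whether the set of respectable functions has interior points in $L^p$, and whether $\operatorname{diag}(\bar z,0)$ is such a point. The second is how large the discrepancy can be. Let $K_p(n,k)$ be the least constant such that
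$$
d_p(\Phi)\le K_p(n,k)\,\big\|H_\Phi^{\{k\}}\big\|
\quad\mbox{for all $m\ge n$ and all }\Phi\in L^p(\M_{m,n}).
$$
In these terms, \cite{BNP} gives $K_p(n,n)=1$ and $K_p(2,1)>1$. It also observes that $\|H_\Phi\|$ and $d_p(\Phi)$ are equivalent for matrices of a fixed size.

In this paper we settle the first problem and find the order of magnitude of $K_p(n,k)-1$ in all three parameters. {\it There is an absolute constant $c>0$ such that}
\begin{equation}\label{main}
1+c\Big(\frac1k-\frac1n\Big)\le K_p(n,k)^p\le1+\Big(\frac1k-\frac1n\Big),
\quad 2\le p<\infty,\quad1\le k\le n.
\end{equation}
In particular, for matrix functions of any size,
\begin{equation}\label{two}
\|H_\Phi\|\le d_p(\Phi)\le2^{1/p}\|H_\Phi\|.
\end{equation}

In \S\,2 we collect the facts on factorization, duality, and random projections that we need. There we also extend the definitions to $1\le p<2$.

In \S\,3 we prove the upper estimate in \eqref{main}. We also show that $K_p(n,k)$ is bounded by an absolute constant in the whole range $1\le p<\infty$.

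In \S\,4 we obtain the exact asymptotic formula
\begin{equation}\label{lim}
\lim_{p\to\infty}K_p(n,k)^p=\frac nk\exp\Big(-\sum_{j=k+1}^n\frac1j\Big).
\end{equation}
It follows that the number 2 in \eqref{two} cannot be replaced by any number less than $e^{1-\gamma}=1.526\ldots$, where $\gamma$ is Euler's constant.

The lower estimate in \eqref{main} is proved in \S\,5, for all $1\le p<\infty$. This is the hardest step, because $c$ must not depend on the dimension.

In \S\,6 we show that {\it the functions of the maximal order $n$ form a dense open subset of $L^p(\M_{m,n})$}. Thus for $n\ge2$ the respectable functions are nowhere dense, and both questions of \cite{BNP} quoted above have negative answers. As a consequence, a generic matrix function has a unique best approximant.

We do not find the exact value of $K_p(n,k)$ for finite $p$ and $k<n$. For $1\le p<2$ our bounds give the correct order in $n$ and $k$ for each fixed $p>1$, and uniformly in $p$ when $k=1$. They do not match uniformly in $k$ as $p\to1$.

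Several ideas come from earlier work. The dual problem with a rank constraint, and the way of producing a symbol from a matrix weight in \S\,4, are taken from \cite{BNP}. A related rank-constrained problem in $L^\infty$ was studied by Condori \cite{C}. Random reduction of rank is a standard tool for Grothendieck-type inequalities, where a loss of order $1/k$ also occurs \cite{BOV}. Lemma \ref{maj} is a variant of the analytic cut-off technique of Bourgain \cite{B2} and Kislyakov \cite{K}. Imitating a martingale by rapidly oscillating functions, as in \S\,5, is a familiar device, used for instance in \cite{B1}. Lemma \ref{split} is in the spirit of the Brezis--Lieb lemma \cite{BL}.

\medskip

{\bf Notation and terminology.} For a matrix $A$, we write $\|A\|$, $|A|_1$, and $|A|_2$ for the operator, trace, and Hilbert--Schmidt norms. Spaces of matrix functions built on the last two norms are denoted by $L^s(\bS_1)$ and $L^s(\bS_2)$. Integrals with no measure indicated are taken over $\T$ with respect to normalized Lebesgue measure. All projections are orthogonal, and $\E$ denotes expectation. Throughout,
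$$
t=\frac p{p-1}\in(1,\infty],\qquad\s=\Big(\frac1k-\frac1n\Big)^{1/2}.
$$
We write $x\lesssim y$ if $x\le Cy$ with an absolute constant $C$.

\section{\bf Preliminaries}

{\bf 2.1. Factorization.} The minors of a matrix function $\Psi\in H^1$ belong to Hardy classes. Hence the rank of $\Psi(\z)$ is constant almost everywhere on $\T$ and equals the largest rank of $\Psi$ in the disk. We call it the rank of $\Psi$.

\begin{lem}\label{fact}
Let $\Psi\in H^1(\M_{n,m})$ be a nonzero function of rank at most $k$, and let $0\le\vartheta\le1$. Then $\Psi=fg$, where $f\in H^1(\M_{n,k})$, $g\in H^1(\M_{k,m})$, and
$$
|f|_2=|\Psi|_1^\vartheta,\qquad|g|_2=|\Psi|_1^{1-\vartheta}\quad\mbox{a.e. on }\T.
$$
\end{lem}

\Pf For square $\Psi$ of rank $k$, Theorem 3.2 of \cite{BNP}, which rests on Sarason's theorem \cite{S}, gives a factorization $\Psi=fg$ with $H^2$ factors of inner dimension $k$ and $|f|_2|g|_2=|\Psi|_1$ a.e. The general case follows by adding and deleting zero rows and columns. The equality survives because $|fg|_1\le|f|_2|g|_2$ always holds. Finally, multiply $f$ and divide $g$ by the scalar outer function with modulus $|\Psi|_1^\vartheta/|f|_2$. \bl

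We also use the Wiener--Masani theorem \cite{WM}: if $B$ is a bounded measurable matrix function with $B\ge\e I$ for some $\e>0$, then $B=F^*F=GG^*$, where $F^{\pm1},G^{\pm1}\in H^\infty$.

\medskip

{\bf 2.2. Duality.} For $1\le p<2$ we define $H_\Phi^{\{k\}}$ as the operator $f\mapsto\Phi f+H^p$ from $H^\infty(\bS_2^{n,k})$ to $L^p(\bS_2^{m,k})/H^p(\bS_2^{m,k})$. At $p=2$ this agrees with the earlier definition. The order of $\Phi$ and the constants $K_p(n,k)$ are now defined for all $1\le p<\infty$. Put
$$
\|\Phi\|_{p,k}=\big\|H_\Phi^{\{k\}}\big\|,\qquad
\langle\Phi,\Psi\rangle=\frac1{2\pi i}\int_\T\tr\big(\Phi(\z)\Psi(\z)\big)\,d\z=\int z\tr(\Phi\Psi).
$$
Let $\B_k$ be the set of $\Psi\in H^t(\M_{n,m})$ of rank at most $k$ with $\|\Psi\|_{L^t(\bS_1)}\le1$. For $p\ge2$ the next lemma is implicit in \S\,6 of \cite{BNP}.

\begin{lem}\label{dual}
$\|\Phi\|_{p,k}=\sup\{|\langle\Phi,\Psi\rangle|:~\Psi\in\B_k\}$. In particular, $\|\Phi\|_{p,n}=d_p(\Phi)$.
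\end{lem}

\Pf By duality, $\|\Phi\|_{p,k}$ is the supremum of $|\langle\Phi,fg\rangle|$ over $f$ and $g$ in the unit balls of $H^q(\bS_2^{n,k})$ and $H^2(\bS_2^{k,m})$ if $p>2$, and of $H^\infty(\bS_2^{n,k})$ and $H^t(\bS_2^{k,m})$ if $p\le2$. By H\"older's inequality, these products $fg$ belong to $\B_k$. They exhaust $\B_k$ by Lemma \ref{fact}, with $\vartheta=t/q$ and $\vartheta=0$ respectively. For $k=n$ the rank condition is void, and the Hahn--Banach theorem gives $d_p(\Phi)$. \bl

The first formula does not use the assumption $m\ge n$. It shows that $\|\Phi\|_{p,k}$, like $d_p(\Phi)$, does not change when $\Phi$ is transposed or bordered by zero rows and columns.

\medskip

{\bf 2.3. Random projections.} Let $k<n$. Let $P$ be a uniformly distributed projection of rank $k$ in $\C^n$, let $e$ be a unit vector, and put $Y=\frac nk(Pe,e)$. We get the same distribution if $P$ is fixed and $e$ is uniformly distributed. The variable $kY/n$ has the beta distribution with parameters $k$ and $n-k$. Therefore
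\begin{equation}\label{mom}
\E Y^s=\Big(\frac nk\Big)^s\frac{\Gamma(k+s)\Gamma(n)}{\Gamma(k)\Gamma(n+s)},\qquad
\E Y\log Y=\log\frac nk-\sum_{j=k+1}^n\frac1j.
\end{equation}
In particular, $\E Y=1$, and for positive integers $N$,
\begin{equation}\label{int}
\E Y^N=\prod_{i=0}^{N-1}\Big(1+\frac{i(n-k)}{k(n+i)}\Big)\le e^{N(N-1)\s^2/2},\qquad\E Y^2\le1+\s^2.
\end{equation}
A beta distribution with both parameters at least 1 has kurtosis at most 9, so $\E(Y-1)^4\le9\s^4$.

Now let $P$ be a fixed projection of rank $l\ge2$. For a self-adjoint matrix $T$ put
$$
N_P(T)=\E\,|(Tv_1,v_1)-(Tv_2,v_2)|,\qquad T_P=PTP-l^{-1}\tr(PT)P,
$$
where $(v_1,v_2)$ is a uniformly distributed orthonormal pair in the range of $P$. Then $N_P$ is a seminorm that depends continuously on $P$. If $P'\le P$ is a uniformly distributed subprojection of rank $l'\ge2$, then by invariance
\begin{equation}\label{tower}
\E N_{P'}(T)=N_P(T),\qquad\E P'/l'=P/l.
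\end{equation}

\begin{lem}\label{NP}
$|T_P|_2/(3l)\le N_P(T)\le2|T_P|_2/l$.
\end{lem}

\Pf The conditional expectation of $(Tv_1,v_1)-(Tv_2,v_2)$ given $v_1$ is $\frac l{l-1}(T_Pv_1,v_1)$. Hence $x\le N_P(T)\le2x$, where $x=\E|(T_Pv_1,v_1)|$. Let $\mu_1,\dots,\mu_l$ be the eigenvalues of $T_P$ on the range of $P$; their sum is zero. Passing to a complex Gaussian vector, we get $lx=\E|S|$, where $S=\sum\mu_i(\xi_i-1)$ and the $\xi_i$ are independent exponential variables with mean 1. We have $\E S^2=|T_P|_2^2$ and $\E S^4\le9|T_P|_2^4$. By H\"older's inequality, $|T_P|_2/3\le\E|S|\le|T_P|_2$. \bl

\section{\bf Upper estimates for the distance}

In this section we write an analytic matrix function as an average of analytic functions of rank at most $k$. We assume that $k<n$.

\begin{thm}\label{up}
If $1<p<\infty$, then $K_p(n,k)\le(\E Y^t)^{1/t}$. Consequently,
$$
K_p(n,k)\le e^{t\s^2/2}\quad\mbox{for }p>1,\qquad K_p(n,k)^p\le1+\s^2\quad\mbox{for }p\ge2.
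$$
\end{thm}

\Pf Let $\Psi\in\B_n$ be nonzero and let $\rho=|\Psi|_1$. By Lemma \ref{fact}, $\Psi=fg$, where $f$ has size $n\times n$ and $|f|_2^2=|g|_2^2=\rho$. For a uniformly distributed constant projection $P$ of rank $k$, put $\Psi_P=\frac nkfPg$. This function is analytic, has rank at most $k$, and $\E\Psi_P=\Psi$. Moreover,
\begin{equation}\label{yP}
|\Psi_P|_1\le\frac n{2k}\big(|fP|_2^2+|Pg|_2^2\big)=\rho\,y_P,\qquad
y_P=\frac nk\tr\Big(P\,\frac{f^*f+gg^*}{2\rho}\Big).
\end{equation}
The matrix $(f^*f+gg^*)/(2\rho)$ is nonnegative and has trace 1. Diagonalizing it, we see that for fixed $\z$ the random variable $y_P(\z)$ is a convex combination of variables distributed as $Y$. Hence
\begin{equation}\label{cvx}
\E\,\phi(y_P(\z))\le\E\,\phi(Y)\quad\mbox{for every convex function }\phi.
\end{equation}
Thus $\E\|\Psi_P\|_{L^t(\bS_1)}^t\le\E Y^t$. By Lemma \ref{dual},
$$
|\langle\Phi,\Psi\rangle|\le\E|\langle\Phi,\Psi_P\rangle|\le\|\Phi\|_{p,k}\,(\E Y^t)^{1/t}.
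$$
Taking the supremum over $\Psi$ proves the first assertion. The second follows from \eqref{int} with $N=\lceil t\rceil$. If $p\ge2$, then $1/t=(1-2/p)+\frac12\cdot\frac2p$, and H\"older's inequality gives $(\E Y^t)^{1/t}\le(\E Y)^{1-2/p}(\E Y^2)^{1/p}$. This proves the third. \bl

For $k=1$, formula \eqref{mom} and the inequality $\Gamma(n+t)\ge n^t\Gamma(n)$ give
\begin{equation}\label{gam}
d_p(\Phi)\le\Gamma(1+t)^{1/t}\|H_\Phi\|.
\end{equation}
This constant is unbounded as $p\to1$. The next theorem shows that the best constant is not.

\begin{thm}\label{abs}
$K_p(n,k)-1\lesssim\s$ for all $1\le p<\infty$.
\end{thm}

We need the following lemma.

\begin{lem}\label{maj}
Every nonzero $w_0\ge0$ in $L^1$ has a majorant $w$ with $\int w\le4\int w_0$ and the following property. For each bounded $\alpha\ge0$ there is $\chi\in H^\infty$ such that
$$
|\chi|\le e^{-\alpha}\quad\mbox{and}\quad\|1-\chi\|_{L^4(w)}\lesssim\|\alpha\|_{L^4(w)}.
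$$
\end{lem}

\Pf Given a nonzero $v_0\ge0$ in $L^2$, put $v_{j+1}=|\tilde v_j|$, where the tilde denotes harmonic conjugation, and let $v=\sum_{j\ge0}2^{-j}v_j$. Then $v\ge v_0$, $\|v\|_{L^2}\le2\|v_0\|_{L^2}$, and $|\tilde v|\le2v$. So $\mathcal M v_0=v+i\tilde v$ belongs to $H^2$ and maps the disk into the sector $|\arg z|\le\omega$, where $\omega=\arctan2$. Also $v\le|\mathcal Mv_0|\le\sqrt5\,v$ on $\T$.

Let $u=\mathcal M\sqrt{w_0}$ and $w=(\re u)^2$. If $\alpha=0$, take $\chi=1$. Otherwise put
$$
U=\mathcal M(\alpha^2|u|),\qquad\psi=(U/u)^{1/2}/\cos\omega.
$$
Then $|\arg\psi|\le\omega$ in the disk, and $\re\psi\ge|\psi|\cos\omega\ge\alpha$ on $\T$. Furthermore,
$$
\int|\psi|^4w\lesssim\int|U|^2\lesssim\int\alpha^4|u|^2\lesssim\int\alpha^4w.
$$
Take $\chi=e^{-\psi}$ and note that $|1-\chi|\le|\psi|$. \bl

{\bf Proof of Theorem \ref{abs}.} Let $d=d_p(\Phi)>0$. Subtracting an analytic function, we may assume that $\|\Phi\|_{L^p}\le2d$. We keep the notation of the proof of Theorem \ref{up}; \eqref{yP} and \eqref{cvx} hold for $p=1$ as well. Apply Lemma \ref{maj} to $w_0(\z)=\|\Phi(\z)\|\rho(\z)$. Then $\int w\le8d$.

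Fix $\lambda\ge1$ and $P$, and let $\chi$ correspond to $\alpha=|y_P-1|/\lambda$. Since $y_P\le\lambda e^\alpha$, we have $\chi\Psi_P/\lambda\in\B_k$. Therefore
$$
|\langle\Phi,\Psi_P\rangle|\le\lambda\|\Phi\|_{p,k}+\int|1-\chi|y_Pw
\le\lambda\|\Phi\|_{p,k}+\frac C\lambda\|y_P-1\|_{L^4(w)}\|y_P\|_{L^{4/3}(w)}.
$$
Average over $P$, using H\"older's inequality, \eqref{cvx}, and the bounds $\E(Y-1)^4\le9\s^4$ and $\E Y^{4/3}\le2$. Then take the supremum over $\Psi$. We obtain
$$
d\le\lambda\|\Phi\|_{p,k}+C_1\s d/\lambda
$$
with an absolute constant $C_1$. The choice $\lambda=1+C_1\s$ gives $d\le\lambda^2\|\Phi\|_{p,k}$. It remains to recall that $\s\le1$. \bl

\section{\bf Matrix functions generated by weights}

In this section we reduce lower estimates for $K_p(n,k)$ to a problem in a weighted $L^2$ space, and we prove \eqref{lim}.

\medskip

{\bf Definition.} A {\it weight} is a measurable $n\times n$ matrix function $B$ such that $\tr B=1$ and $B\ge\e I$ on $\T$ for some $\e>0$. For a weight with Wiener--Masani factorizations $B=F^*F=GG^*$, we put
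$$
\Phi_B=\bar zG^*F^{-1},\qquad\|a\|_B^2=\int|B^{1/2}a|_2^2.
$$

The function $\Phi_B$ is unitary-valued. The example in \S\,5 of \cite{BNP} is of this kind. Let $\eta(x)=x\log x-x+1$ for $x\ge0$. This function is convex, and
\begin{equation}\label{eta}
\eta(x)=(\sqrt x-1)^2+2\sqrt x\,\eta(\sqrt x)\ge(\sqrt x-1)^2.
\end{equation}

\begin{lem}\label{red}
Let $B$ be a weight and $1\le p<\infty$. Then $d_p(\Phi_B)=1$. For each $\Psi\in\B_k$ there are $n\times k$ matrix functions $a,b$ with $a,b^*\in H^2$ such that the function $Z=|B^{1/2}a|_2^2$ satisfies
$$
\re\langle\Phi_B,\Psi\rangle=\int Z-\frac12\|a-b\|_B^2\qquad\mbox{and}\qquad1-\int Z\ge\frac1p\int\eta(Z).
$$
\end{lem}

\Pf We have $\|\Phi_B\|_{L^p}=1$, $|FG|_1\le|F|_2|G|_2=1$, and $\langle\Phi_B,FG\rangle=1$. So $d_p(\Phi_B)=1$.

Write $\Psi=fg$ as in Lemma \ref{fact} with $\vartheta=1/2$ (take $f=0$, $g=0$ if $\Psi=0$). Put $a=F^{-1}f$ and $b^*=gG^{-1}$. Then
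$$
|B^{1/2}a|_2^2=|B^{1/2}b|_2^2=|\Psi|_1,\qquad\langle\Phi_B,\Psi\rangle=\int\tr(b^*Ba).
$$
The required identity follows by expanding $\|a-b\|_B^2$.

If $p>1$, integrate the inequality
$$
Z^t\ge Z+(t-1)Z\log Z=Z+(t-1)(\eta(Z)+Z-1).
$$
Since $\int Z^t\le1$, we get $t(1-\int Z)\ge(t-1)\int\eta(Z)$, and $(t-1)/t=1/p$. If $p=1$, then $Z\le1$, and so $1-Z\ge\eta(Z)$. \bl

\begin{thm}\label{asy}
Formula \eqref{lim} holds for $1\le k\le n$.
\end{thm}

\Pf We may assume that $k<n$. By \eqref{mom}, we must show that $p\log K_p(n,k)\to\E Y\log Y$. Theorem \ref{up} gives
$$
p\log K_p(n,k)\le\frac{\log\E Y^t}{t-1}\longrightarrow\E Y\log Y.
$$

For the opposite bound, take a measurable map $e$ from $\T$ to the unit sphere of $\C^n$ with uniform distribution. Fix $0<\e<1$ and put $B=(1-\e)ee^*+\e I/n$. Let $\ell=\liminf_{p\to\infty}p(1-\|\Phi_B\|_{p,k})$. Then $\liminf p\log K_p(n,k)\ge\ell$, so $\ell$ is finite.

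Apply Lemma \ref{red} to functions $\Psi\in\B_k$ with $\re\langle\Phi_B,\Psi\rangle\ge\|\Phi_B\|_{p,k}-p^{-2}$. Along a sequence of exponents $p\to\infty$ we obtain $a_p$, $b_p$, $Z_p$ such that
$$
p\Big(1-\int Z_p\Big)+\frac p2\|a_p-b_p\|_B^2\longrightarrow\ell.
$$
Both terms are nonnegative. Hence $\int Z_p\to1$, $a_p-b_p\to0$ in $L^2$, and $\limsup\int\eta(Z_p)\le\ell$. The part of $a_p-b_p$ with positive frequencies is $a_p-a_p(0)$. So a subsequence of $a_p$ converges in $L^2$ and a.e.\ to a constant $n\times k$ matrix $a$.

Put $X=aa^*$. Since $\int B=I/n$, we have $\tr X=n$. By Fatou's lemma,
$$
\ell\ge\int\eta\big((1-\e)(Xe,e)+\e\big).
$$
The right-hand side is a convex function of $X$ that is invariant under unitary conjugation. Let $P$ be a projection of rank $k$ whose range contains that of $X$. Averaging $X$ over the unitary group of the range of $P$ gives $\frac nkP$. Therefore $\ell\ge\E\,\eta((1-\e)Y+\e)$. As $\e\to0$, this tends to $\E\,\eta(Y)=\E Y\log Y$. \bl

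{\bf Remark.} For $k=1$ the right-hand side of \eqref{lim} tends to $e^{1-\gamma}$ as $n\to\infty$. So does $\Gamma(1+t)^{p/t}$ as $p\to\infty$. By \eqref{gam}, the best constant valid in all dimensions satisfies
$$
\sup_nK_p(n,1)=1+\frac{1-\gamma}p+o\Big(\frac1p\Big),\qquad p\to\infty.
$$

\section{\bf The lower estimate}

The main result of this section completes the proof of \eqref{main}. The same matrix function serves for all exponents.

\begin{thm}\label{low}
There is an absolute constant $c>0$ with the following property. For $1\le k<n$ there is $\Phi\in L^\infty(\M_{n,n})$ such that
$$
d_p(\Phi)=1\quad\mbox{and}\quad\big\|H_\Phi^{\{k\}}\big\|\le1-\frac{c\s^2}p\qquad\mbox{for all }1\le p<\infty.
$$
Consequently, $K_p(n,k)^p\ge1+c\s^2$.
\end{thm}

We deduce this from a statement that does not involve $p$.

\begin{thm}\label{wt}
There is an absolute constant $\kappa>0$ with the following property. For $k<n\le2k$ there is a weight $B$ such that
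\begin{equation}\label{cost}
\int\big(|B^{1/2}a|_2-1\big)^2+\|a-b\|_B^2>\kappa^2\s^2
\end{equation}
for all $n\times k$ matrix functions $a,b$ with $a,b^*\in H^2$.
\end{thm}

{\bf Proof of Theorem \ref{low}.} If $n\le2k$, take $\Phi=\Phi_B$. By Lemma \ref{red}, \eqref{eta}, and \eqref{cost},
$$
1-\re\langle\Phi_B,\Psi\rangle\ge\frac{\kappa^2\s^2}{2p},\qquad\Psi\in\B_k.
$$
If $n>2k$, border the example of size $2k\times2k$ by zeros and note that $1/k-1/(2k)\ge\s^2/2$. Thus $c=\kappa^2/4$ will do. The last assertion follows from $(1-x/p)^{-p}\ge1+x$. \bl

Let us now construct the weight. It is a sum of multiples of nested projections, each of which oscillates much faster than the larger ones. We shall show that if \eqref{cost} fails, then the seminorms $N_P(aa^*)$ stay small as we pass from the smallest projections to the identity. This will contradict the bound on the rank of $a$.

Fix $k<n\le2k$ and put $\delta=\kappa\s$, where $\kappa\in(0,1/2]$ will be chosen at the end. Constants implied by $\lesssim$ do not depend on $\kappa$. Let $L$ be the least integer with $2^L\ge n$. Since $\s^2\le1/n$, we have
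\begin{equation}\label{L4}
L^4\delta\lesssim\kappa.
\end{equation}
Put $n_j=2^j$ for $0\le j<L$, and $n_L=n$. Let $\e_j=\e_0(j+1)^{-2}$, normalized by $\sum_{j=0}^L\e_j=1$; then $\e_0>1/2$. Given projection-valued functions $P_0\le P_1\le\dots\le P_L=I$ of ranks $n_0,\dots,n_L$, put
$$
B=\sum_{j=0}^L\frac{\e_j}{n_j}P_j,\qquad\|h\|_{(j)}^2=\frac1{n_j}\int|P_jh|_2^2.
$$
Then $B$ is a weight, $B\ge\e_LI/n$, and
\begin{equation}\label{nest}
\|h\|_B^2=\sum_{j=0}^L\e_j\|h\|_{(j)}^2,\qquad\|h\|_{(j)}^2\le2\|h\|_{(j+1)}^2.
\end{equation}
Let $R=2(n/\e_L)^{1/2}$. This number does not depend on the choice of the $P_j$.

\begin{lem}\label{con}
There are continuous functions $P_j$ as above and radii $r_1,\dots,r_L\in[0,1)$, with $r_L=0$, that have the following property. Let $a,b$ be $n\times k$ matrix functions with $a,b^*\in H^2$, and suppose that $a$ and $u=a-b$ have norms at most $R$ in $L^2(\bS_2)$. Put $a_j(\z)=a(r_j\z)$ and $X_j=a_ja_j^*$. Then

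{\em(i)} $\|a-a_j\|_{(i)}\le\|u\|_{(i)}+\delta$ for $1\le j\le i\le L$;

{\em(ii)} for $1\le j<L$,
$$
\big|\|a_{j+1}\|_{(j+1)}-\|a_{j+1}\|_{(j)}\big|\le\delta,\qquad
\int N_{P_{j+1}}(X_{j+1})\le\int N_{P_j}(X_{j+1})+\delta^2;
$$

{\em(iii)} $\e_0\int N_{P_1}(X_1)\le2\int|\tr(BX_1)-1|+\delta$.
\end{lem}

\Pf We make the choices in the order $P_L,r_L,P_{L-1},r_{L-1},\dots,P_1,r_1,P_0$. Each $P_j$ will have the form $W_jW_j^*$, where $W_j$ is a continuous function whose values are $n\times n_j$ isometries. We start with $W_L=I$.

{\it Choice of $r_j$.} Let $T_r$ be the Fourier multiplier whose symbol is $1-r^l$ for $l\ge1$ and $0$ for $l\le0$. It is a contraction on $L^2$, and $(T_ru)(\z)=a(\z)-a(r\z)$. Consecutive values of the symbol differ by at most $1-r$. So the commutator of $T_r$ with multiplication by $z$ has norm at most $1-r$. By uniform approximation with trigonometric polynomials, the commutator of $T_r$ with any continuous matrix function tends to zero in norm as $r\to1$. Since
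$$
P_iT_ru=T_rP_iu+[P_i,T_r]u
$$
and the $P_i$ with $i\ge j$ have already been chosen, (i) holds if $r_j$ is close enough to 1. For $j=L$ the commutator vanishes, so $r_L=0$ works.

{\it Choice of $P_j$, $0\le j<L$.} Let $\mathcal S$ be the compact connected manifold of $n_{j+1}\times n_j$ isometries, and let $\mu$ be its invariant probability measure. Then $\mu$ is a weak limit of distributions of continuous loops $\Theta:\T\to\mathcal S$. Indeed, approximate $\mu$ by a finitely supported measure and let the loop spend almost all its time at the atoms. For a fixed loop and $h\in C(\T\times\mathcal S)$, the mean of $h(\z,\Theta(\z^M))$ over $\T$ tends to the mean of $h(\z,\Theta(\xi))$ over $\T^2$ as $M\to\infty$.

Both convergences are uniform when $h$ ranges over a relatively compact subset of $C(\T\times\mathcal S)$. For such a subset we can therefore choose $\Theta$ and $M$ so that the mean of $h(\z,\Theta(\z^M))$ is uniformly as close as we please to the integral of $h$ over $\T\times\mathcal S$. We then put $W_j(\z)=W_{j+1}(\z)\Theta(\z^M)$.

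Since $r_{j+1}<1$ is already fixed, the functions $a_{j+1}$ that occur in the lemma form a relatively compact set in the uniform norm. So the preceding remark applies to the integrands in (ii) if $j\ge1$, and in (iii) if $j=0$. It thus suffices to verify these statements with zero error when $P_j(\z)$ is replaced by a uniformly distributed subprojection of $P_{j+1}(\z)$ and the integrands are replaced by their expectations.

For (ii) this is \eqref{tower}. For (iii), write $\tr(BX_1)-1=\e_0\tr(P_0X_1)+\beta$, where $\beta$ does not involve $P_0$. The random projections $P_0$ and $P_1-P_0$ have the same distribution, whence
$$
\e_0N_{P_1}(X_1)=\e_0\E\big|\tr(P_0X_1)-\tr((P_1-P_0)X_1)\big|\le2\,\E|\e_0\tr(P_0X_1)+\beta|.
$$
This completes the construction. \bl

{\bf Proof of Theorem \ref{wt}.} Take the weight given by Lemma \ref{con}, and suppose that the left-hand side of \eqref{cost} is at most $\delta^2$ for some $a,b$. Then $\|u\|_B\le\delta$ and $1/2\le\|a\|_B\le2$, so the lemma applies. By \eqref{nest}, $\|u\|_{(j)}\lesssim j\delta$ for $j\ge1$. Hence (i) and \eqref{nest} give
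\begin{equation}\label{inc}
\|a-a_j\|_{(j)}\lesssim j\delta\quad(1\le j\le L),\qquad
\|a_{j+1}-a_j\|_{(j)}\lesssim j\delta\quad(1\le j<L).
\end{equation}
For $1\le j\le L$ put
$$
\tau_j=\|a_j\|_{(j)},\qquad\nu_j=\int N_{P_j}(X_j).
$$

We first estimate $\tau_j$. By \eqref{inc} and (ii), $|\tau_{j+1}-\tau_j|\lesssim j\delta$. Therefore all the numbers $\tau_j$ and $\|a\|_{(j)}$ with $j\ge1$ differ from one another by $O(L^2\delta)$, which is $O(\kappa)$ by \eqref{L4}. On the other hand, \eqref{nest} shows that $\max_{j\ge1}\|a\|_{(j)}^2\ge1/8$ and $\|a\|_{(1)}^2\le32$. So, if $\kappa$ is small enough,
\begin{equation}\label{tau}
1/4\le\tau_j\le6,\qquad1\le j\le L.
\end{equation}

Next we estimate $\nu_1$. Using \eqref{nest}, the equality $\e_0=4\e_1$, and (i) with $j=1$, we get
$$
\|a-a_1\|_B^2\le9\sum_{i=1}^L\e_i\big(\|u\|_{(i)}+\delta\big)^2\lesssim\delta^2.
$$
Hence the function $|B^{1/2}a_1|_2-1$ has $L^2$ norm $O(\delta)$. Since $\tr(BX_1)=|B^{1/2}a_1|_2^2$, the Cauchy--Schwarz inequality and (iii) yield
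\begin{equation}\label{nu1}
\nu_1\lesssim\delta.
\end{equation}

Now let $1\le j<L$, and put $A=P_ja_j$ and $h=P_j(a_{j+1}-a_j)$. Then
$$
P_j(X_{j+1}-X_j)P_j=Ah^*+hA^*+hh^*.
$$
The two inequalities of Lemma \ref{NP} give, at each point of $\T$,
\begin{gather*}
N_{P_j}(X_{j+1}-X_j)\le\frac2{n_j}\big(2\|A\|\,|h|_2+|h|_2^2\big),\\
\|A\|^2=\|P_jX_jP_j\|\le\frac{|A|_2^2}{n_j}+3n_jN_{P_j}(X_j).
\end{gather*}
By \eqref{tau}, $\int\|A\|^2\lesssim1+n_j\nu_j$. By \eqref{inc}, $\int|h|_2^2\lesssim n_jj^2\delta^2$. Using (ii), the triangle inequality for $N_{P_j}$, and the Cauchy--Schwarz inequality, we obtain
$$
\nu_{j+1}-\nu_j\le\int N_{P_j}(X_{j+1}-X_j)+\delta^2\lesssim j\delta\big(2^{-j/2}+\nu_j^{1/2}\big)+j^2\delta^2.
$$
Let $\nu=\max_j\nu_j$. Summing over $j$ and using \eqref{nu1}, we find that
$$
\nu\lesssim\delta+L^2\delta\,\nu^{1/2}+L^3\delta^2.
$$
Therefore $\nu\lesssim\delta+L^4\delta^2\lesssim\delta$ by \eqref{L4}.

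Finally, $X_L=a(0)a(0)^*$ is a constant nonnegative matrix of rank at most $k$, with trace $n\tau_L^2$. Hence
$$
|X_L-\tau_L^2I|_2^2=|X_L|_2^2-n\tau_L^4\ge\tau_L^4\Big(\frac{n^2}k-n\Big)=\tau_L^4n^2\s^2.
$$
By Lemma \ref{NP} and \eqref{tau}, $\nu_L\ge\s/48$. Thus $\s\lesssim\delta=\kappa\s$. This is impossible if $\kappa$ is a sufficiently small absolute constant. \bl

{\bf Remark.} Theorems \ref{up}, \ref{abs}, and \ref{low} show that for the usual Hankel operator,
$$
1/p\lesssim K_p(n,1)-1\lesssim1/p\qquad\mbox{for all $n\ge2$ and }1\le p<\infty.
$$
We do not know whether $\s$ can be replaced by $\s^2$ in Theorem \ref{abs}.

\section{\bf Generic matrix functions}

By Theorem \ref{low} with $k=n-1$, there are $n\times n$ matrix functions of order $n$ for every $n\ge2$. Bordering by zeros, we see that every order from 1 to $n$ occurs in $L^p(\M_{m,n})$. We now show that the largest order is typical.

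\begin{thm}\label{gen}
Let $1\le p<\infty$ and $m\ge n\ge2$. The matrix functions of order $n$ form a dense open subset of $L^p(\M_{m,n})$. In particular, the respectable functions are nowhere dense.
\end{thm}

The idea is to add to a given function a small function of order $n$ concentrated near one point. For $-1<r<1$ and $1\le s\le\infty$ put
$$
\varphi_r(z)=\frac{z-r}{1-rz},\qquad U_{r,s}h=(\varphi_r')^{1/s}\,h\circ\varphi_r,
$$
with the branch that is positive at the origin. The operator $U_{r,s}$ is an isometry of $L^s$ for any matrix norm. It preserves $H^s$ and the rank, and its inverse is $U_{-r,s}$. A change of variable gives $\langle U_{r,p}\Phi,U_{r,t}\Psi\rangle=\langle\Phi,\Psi\rangle$. Hence $U_{r,p}$ preserves each seminorm $\|\cdot\|_{p,k}$.

\begin{lem}\label{split}
Let $\Phi,\Xi\in L^p(\M_{m,n})$ and $\Phi_r=\Phi+U_{r,p}\Xi$. Then for $1\le k\le n$,
$$
\limsup_{r\to1}\|\Phi_r\|_{p,k}^p\le\|\Phi\|_{p,k}^p+\|\Xi\|_{p,k}^p,\qquad
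\liminf_{r\to1}d_p(\Phi_r)^p\ge d_p(\Phi)^p+d_p(\Xi)^p.
$$
\end{lem}

\Pf We begin with an observation valid for any matrix norm and $1\le s<\infty$. Let $r_j\to1$ and $h_j,h',h''\in L^s$. Suppose that $h_j\to h'$ as distributions on $\T\setminus\{1\}$ and $U_{-r_j,s}h_j\to h''$ as distributions on $\T\setminus\{-1\}$. Then
\begin{equation}\label{lsc}
\|h'\|_{L^s}^s+\|h''\|_{L^s}^s\le\liminf\|h_j\|_{L^s}^s.
\end{equation}
Indeed, let $J'$ and $J''$ be open arcs whose closures omit $1$ and $-1$ respectively. The norm of $U_{-r_j,s}h_j$ in $L^s(J'')$ equals the norm of $h_j$ in $L^s(\varphi_{-r_j}(J''))$. The arcs $\varphi_{-r_j}(J'')$ shrink to the point 1, so they are eventually disjoint from $J'$. Now use the lower semicontinuity of the $L^s$ norm on an open arc, and let $J'$ and $J''$ expand.

For $p=1$ the first inequality of the lemma is the triangle inequality. Let $p>1$. Choose $r_j\to1$ and $\Psi_j\in\B_k$ so that $|\langle\Phi_{r_j},\Psi_j\rangle|^p$ tends to the upper limit in question. Passing to a subsequence, we may assume that $\Psi_j\to\Psi'$ and $U_{-r_j,t}\Psi_j\to\Psi''$ weakly in $H^t$. Weak convergence implies pointwise convergence in the disk, so $\Psi'$ and $\Psi''$ have rank at most $k$. By \eqref{lsc},
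$$
\|\Psi'\|_{L^t(\bS_1)}^t+\|\Psi''\|_{L^t(\bS_1)}^t\le1.
$$
Moreover,
$$
\langle\Phi_{r_j},\Psi_j\rangle=\langle\Phi,\Psi_j\rangle+\langle\Xi,U_{-r_j,t}\Psi_j\rangle\longrightarrow\langle\Phi,\Psi'\rangle+\langle\Xi,\Psi''\rangle.
$$
The first inequality now follows from Lemma \ref{dual} and H\"older's inequality.

For the second, choose $r_j\to1$ and $Q_j\in H^p$ so that $\|\Phi_{r_j}-Q_j\|_{L^p}^p$ tends to the lower limit in question. The $Q_j$ are bounded in $H^p$. By Montel's theorem we may assume that $Q_j\to Q'$ and $U_{-r_j,p}Q_j\to Q''$ locally uniformly in the disk, where $Q',Q''\in H^p$. These bounded sequences then converge as distributions on $\T$. Also, $U_{r_j,p}\Xi\to0$ in $L^p(J')$ and $U_{-r_j,p}\Phi\to0$ in $L^p(J'')$ for all arcs $J'$, $J''$ as above. It remains to apply \eqref{lsc} to $h_j=\Phi_{r_j}-Q_j$, $h'=\Phi-Q'$, and $h''=\Xi-Q''$. \bl

{\bf Proof of Theorem \ref{gen}.} A function $\Phi$ has order $n$ if and only if $\|\Phi\|_{p,n-1}<d_p(\Phi)$. Both sides are continuous seminorms on $L^p$, so this condition is open.

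Let $\Phi$ be arbitrary and let $\e>0$. Take $\Xi$ of order $n$ with $\|\Xi\|_{L^p}<\e$. By Lemma \ref{split},
$$
\liminf_{r\to1}\big(d_p(\Phi_r)^p-\|\Phi_r\|_{p,n-1}^p\big)\ge d_p(\Xi)^p-\|\Xi\|_{p,n-1}^p>0.
$$
Thus $\Phi_r$ has order $n$ when $r$ is close to 1, and $\|\Phi_r-\Phi\|_{L^p}<\e$. \bl

\begin{cor}
Let $1\le p<\infty$ and $m\ge n\ge2$. Every $\Phi$ in a dense open subset of $L^p(\M_{m,n})$ has a unique best approximant $Q\in H^p(\M_{m,n})$, and the $n$ singular values of $(\Phi-Q)(\z)$ are equal for almost every $\z$.
\end{cor}

\Pf Let $\Phi$ have order $n$. For square functions and $p\ge2$ the assertion then follows from Theorems 6.2 and 6.6 of \cite{BNP}; here is a direct argument. A best approximant $Q$ exists by Montel's theorem and lower semicontinuity. By the Hahn--Banach theorem there is $\Psi\in\B_n$ with $\langle\Phi,\Psi\rangle=d_p(\Phi)$, and $\Psi$ must have rank $n$. Put $\Delta=\Phi-Q$. Equality in H\"older's inequality gives
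\begin{equation}\label{eq}
z\tr(\Delta\Psi)=\|\Delta\|\,|\Psi|_1\quad\mbox{a.e. on }\T.
\end{equation}
If $Q_1$ is another best approximant, then $z\tr((Q-Q_1)\Psi)$ is a real function in $zH^1$, so it vanishes. Hence $\|\Delta(\z)\|$ does not depend on $Q$.

Let $\z\Psi(\z)=\sum_{i=1}^ns_ix_iy_i^*$ be a singular value decomposition. All the $s_i$ are positive, so \eqref{eq} forces $\Delta(\z)x_i=\|\Delta(\z)\|y_i$ for every $i$. The $x_i$ form an orthonormal basis of $\C^n$. Thus $\Delta(\z)$ is uniquely determined and is a multiple of an isometry. \bl

\begin{thebibliography}{BNP}

\bibitem[BNP]{BNP} L. Baratchart, F.L. Nazarov, and V.V. Peller, {\it Analytic approximation of matrix functions in $L^p$}, J. Approx. Theory {\bf158} (2009), 242--278; arXiv:0805.4366.

\bibitem[BS]{BS} L. Baratchart and F. Seyfert, {\it An $L^p$ analog to AAK theory for $p\ge2$}, J. Funct. Anal. {\bf191} (2002), 52--122.

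\bibitem[B1]{B1} J. Bourgain, {\it Some remarks on Banach spaces in which martingale difference sequences are unconditional}, Ark. Mat. {\bf21} (1983), 163--168.

\bibitem[B2]{B2} J. Bourgain, {\it New Banach space properties of the disc algebra and $H^\infty$}, Acta Math. {\bf152} (1984), 1--48.

\bibitem[BL]{BL} H. Brezis and E. Lieb, {\it A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. {\bf88} (1983), 486--490.

\bibitem[BOV]{BOV} J. Bri\"et, F.M. de Oliveira Filho, and F. Vallentin, {\it The positive semidefinite Grothendieck problem with rank constraint}, arXiv:0910.5765.

\bibitem[C]{C} A.A. Condori, {\it On the sum of superoptimal singular values}, J. Funct. Anal. {\bf257} (2009), 659--682.

\bibitem[K]{K} S.V. Kislyakov, {\it Absolutely summing operators on the disc algebra}, Algebra i Analiz {\bf3} (1991), no.~4, 1--77.

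\bibitem[P]{P} V.V. Peller, {\it Hankel operators and their applications}, Springer, New York, 2003.

\bibitem[S]{S} D. Sarason, {\it Generalized interpolation in $H^\infty$}, Trans. Amer. Math. Soc. {\bf127} (1967), 179--203.

\bibitem[WM]{WM} N. Wiener and P. Masani, {\it The prediction theory of multivariate stochastic processes, I}, Acta Math. {\bf98} (1957), 111--150.

\end{thebibliography}

\end{document}
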